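\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pdeg}{\operatorname{par.deg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Relative ${\rm U}(p,q)$ character varieties]{Connectedness of relative
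${\rm U}(p,q)$ character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Character variety; parabolic Higgs bundle; Toledo invariant; real weights.}

\subjclass[2020]{14D20, 14H60, 14M35.}

\begin{abstract}
We consider homomorphisms from the fundamental group of a punctured surface of any genus to
${\rm U}(p,q)$, with prescribed elliptic conjugacy classes at the punctures. We prove that those
with a given Toledo invariant form a connected set, provided that one of the classes consists of
elements with a unique fixed point in the symmetric space, or that the eigenvalues are generic.
This follows from an irreducibility theorem for moduli of graded parabolic Higgs bundles with real
weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 0$, and let
$D=\{x_1,\dots,x_n\}$ be a nonempty finite subset of it. Put $G={\rm U}(p,q)$. Fix conjugacy
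classes $C_1,\dots,C_n$ in $G$ which are elliptic, that is, which meet
${\rm U}(p)\times{\rm U}(q)$. Let $\cR(C)$ be the space of homomorphisms
$\pi_1(X\setminus D)\to G$ that send the loop around $x_j$ into $C_j$ for every $j$. The Toledo
invariant is a locally constant function on $\cR(C)$. The problem considered here is whether it
distinguishes the connected components.

Garc\'ia-Prada, Logares and Mu\~noz \cite{GLM} showed that it does when $g\geq 1$ and the
eigenvalues are generic and are distinct at every puncture. We prove in Theorem \ref{main} that it
does in every genus, as soon as \emph{one} of the following holds:
\begin{enumerate}
\item[(a)] for at least one $j$, every eigenspace of an element of $C_j$ is definite for the
Hermitian form;
\item[(b)] the eigenvalues are generic.
\end{enumerate}
Condition (a) means that an element of $C_j$ fixes a single point of the symmetric space. It
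holds, for instance, if one class has distinct eigenvalues. It allows arbitrary multiplicities at
the other punctures and arbitrary multiplicative relations among the eigenvalues.

The usual method is to describe the local minima of Hitchin's functional on a moduli space of
Higgs bundles. One obstacle to it in genus zero is that a minimum can be a system of Hodge bundles
of any length, as the hypergeometric local systems show. We do not describe the minima. Instead we
regard Higgs bundles as equivariant sheaves on a ruled surface, and we compare two putative
components by computing a Chern number in two ways (Section \ref{se-chern}).

A second obstacle appears when the eigenvalues are not generic. A component may then contain only
reducible representations, and it may disappear when the eigenvalues are made generic. To treat
such components we construct many compactifications, one for each linear form on the space of
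numerical invariants (Section \ref{se-fam}). Together they force the general points of any two
components to decompose in the same way (Section \ref{se-dec}).

The argument applies to Higgs bundles graded by any finite cyclic group. It therefore also proves
the irreducibility of moduli spaces of parabolic systems of Hodge bundles (Corollary \ref{hodge}).

\subsection{Origins}

For a closed surface and ${\rm PSL}(2,\mathbb R)$, Goldman \cite{Go} proved that the Euler class
classifies the components of the representation space, and Hitchin \cite{Hi} introduced the
Morse-theoretic approach to such questions. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} applied
it to ${\rm U}(p,q)$. The case of closed surfaces was completed in their work with Heinloth
\cite{BGGH}, through an irreducibility theorem for holomorphic chains.

With punctures, the group ${\rm PSL}(2,\mathbb R)$ was treated by Nasatyr and Steer \cite{NS},
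Mondello \cite{Mo}, and Deroin and Tholozan \cite{DT}. In higher rank the closest result is the
theorem of \cite{GLM} recalled above. In genus zero, Tholozan and Toulisse \cite{TT} found compact
components for particular choices of the classes. Recent results for the neighbouring groups
${\rm U}(p)$ and ${\rm GL}(r,\CC)$ are due to Wan \cite{Wa} and Shu \cite{Sh} respectively.

The Chern number argument is Mukai's \cite{Mu}, who used it for sheaves on K3 surfaces. Kaledin,
Lehn and Sorger \cite{KLS} extended it to moduli spaces containing strictly semistable sheaves.
Markman \cite{Ma} applied the related formula for the diagonal to Higgs bundles by compactifying
the cotangent bundle, as we do. The decompositions in Section \ref{se-dec} are modelled on those
of Schofield \cite{Sc} and Derksen--Weyman \cite{DW} for quivers. There the space of
representations is irreducible from the start, and the uniqueness of the decomposition is a
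consequence. Here the implication goes in the opposite direction.

\section{Preliminaries}

All varieties and stacks are over $\CC$.

\subsection{Graded parabolic Higgs bundles}

Fix an integer $m\geq 2$. A \emph{graded parabolic Higgs bundle} is a direct sum
$E=\bigoplus_{k\in\ZZ/m}E_k$ of parabolic bundles on $(X,D)$, with real weights in $[0,1)$,
together with homomorphisms
$$\varphi:E_k\longrightarrow E_{k+1}\otimes K_X(D)$$
that are strongly parabolic. This means that for every $j$ and $w$, the residue at $x_j$ maps the
part of weight $\geq w$ into the part of weight $>w$. Some $E_k$ may be zero. We always assume
that $\pdeg E=0$. We call $E$ \emph{semistable} if every graded $\varphi$--invariant subbundle has
parabolic degree at most $0$.

The \emph{type} of $E$ is the list of the ranks, degrees and weights (with multiplicities) of all
the $E_k$. For a type $\gamma$, let $\cM(\gamma)$ be the stack of semistable objects of type
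$\gamma$. Let $M(\gamma)$ be the moduli space, whose points are the polystable objects.

\begin{definition}\label{hyp}
A type is \emph{separated} if there is a $j$ such that, for every $k$, the bundles $E_k$ and
$E_{k+1}$ have no common weight at $x_j$. It is \emph{generic} if there is no $r$ with
$0<r<\rk E$ for which one can select $r$ weights of $E$ at each point of $D$, counted with
multiplicity, so that the total of all the selected weights is an integer.
\end{definition}

\subsection{Representations}

The class $C_j$ contains a diagonal element
\begin{equation}\label{class}
{\rm diag}\big(e^{2\pi i a_{j1}},\dots,e^{2\pi i a_{jp}};\,
e^{2\pi i b_{j1}},\dots,e^{2\pi i b_{jq}}\big)\in{\rm U}(p)\times{\rm U}(q)
\end{equation}
with $a_{jl},b_{jl}\in[0,1)$. For $\rho\in\cR(C)$, split the flat bundle orthogonally into a
positive and a negative subbundle, both parallel near $D$. The integral of the first Chern form of
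the induced connection on the positive one is the \emph{Toledo invariant} $\tau(\rho)$. Up to
normalization, it is the invariant of \cite{BIW}.

Let $\cR(C)\git G$ be the space of closed conjugation orbits. The closure of each orbit contains
exactly one closed orbit \cite{RS}, and $\cR(C)\git G$ carries the quotient topology for the
resulting map from $\cR(C)$. We use the nonabelian Hodge correspondence in the following form,
with the usual orientation conventions. It is due to Simpson \cite{Si1}, and to Biquard,
Garc\'ia-Prada and Mundet i Riera \cite{BGM} for real groups; for this formulation see also
\cite{GLM}, \cite{TT}.

\begin{theorem}\label{nah}
Take $m=2$. Then $\cR(C)\git G$ is homeomorphic to $\bigsqcup_\gamma M(\gamma)$, where $\gamma$
runs over the types for which $E_0$ has rank $p$ and weights $a_{jl}$, while $E_1$ has rank $q$
and weights $b_{jl}$. The Toledo invariant corresponds to $\pdeg E_0$. A representation is
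irreducible if and only if the underlying ungraded parabolic Higgs bundle is stable.
\end{theorem}

\section{Variation of weights and spectral sheaves}

Fix a type $\gamma$ which is separated or generic, and for which $\cM(\gamma)$ is nonempty.

\subsection{Rational weights}

The first step is the variation of weights of Mehta and Seshadri \cite[Section 2]{MS}; see
\cite[Section 7]{BBP} for a formulation in terms of facets.

\begin{lemma}\label{rat}
The weights of $\gamma$ can be replaced by rational ones without changing $\cM(\gamma)$,
$M(\gamma)$, or either property in Definition \ref{hyp}.
\end{lemma}

\begin{proof}
Let $w_{jl}$ be the distinct weights of $E$ at $x_j$, and let $m_{jl}$ be their multiplicities.
Consider the affine functions $w_{jl}$, $1-w_{jl}$, $w_{jl}-w_{jl'}$, and
$$d+\sum_{j,l}k_{jl}w_{jl}\qquad (d,k_{jl}\in\ZZ,\quad 0\leq k_{jl}\leq m_{jl}).$$
They have rational coefficients and their zero sets form a locally finite family. The weight
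systems at which each function has the same sign ($+$, $0$ or $-$) as at the given one therefore
form a nonempty open subset of a rational affine subspace. Choose a rational point in it. The
first three kinds of functions determine which Higgs fields are strongly parabolic. The last kind
includes the parabolic degrees of $E$ and of all its subbundles, and it detects genericity.
\end{proof}

From now on the weights are rational, with common denominator $e$. Let $Y\to X$ be the cyclic
cover obtained by extracting an $e$-th root of a rational function with a simple zero at each
$x_j$, and let $\Gamma$ be its Galois group. Add the other branch points to $D$, with weight $0$.
Parabolic bundles whose weights have denominators dividing the ramification indices are equivalent
to $\Gamma$--equivariant bundles on $Y$ \cite{Bi}. Strongly parabolic Higgs fields correspond to
equivariant holomorphic ones \cite{NS}, and semistability is preserved.

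\subsection{The ruled surface}

Let $\pi:S\to Y$ be the ruled surface obtained by adding a section $D_\infty$ to $T^*Y$. The group
$\Lambda=\Gamma\times\mu_m$ acts on $S$, with $\mu_m$ scaling the fibers. Choose a
$\Gamma$--equivariant line bundle $L$ on $Y$ such that $\cO_S(1)=\pi^*L\otimes\cO_S(D_\infty)$ is
ample.

Let $\cC$ be the category of $\Lambda$--equivariant sheaves on $S$ which are zero, or are Gieseker
semistable with Hilbert polynomial proportional to $\nu\mapsto\chi(Y,L^\nu)$. It is abelian, and
its objects have finite length. Let $\cA\subset\cC$ be the full subcategory of sheaves whose
support does not meet $D_\infty$. By the spectral correspondence \cite{Si2} and the uniqueness of
the Harder--Narasimhan filtration, $\cA$ is the category of semistable graded parabolic Higgs
bundles with weights as above. We identify the two. For an object of $\cA$, ``rank'' means its
rank as a bundle on $X$. The rank determines the Hilbert polynomial. A \emph{factor} of an object
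is one of its simple Jordan--H\"older factors.

The type $[E]$ of $E\in\cA$ is a vector in a finite dimensional $\QQ$--vector space $N$, whose
coordinates are the ranks, degrees and multiplicities. By Riemann--Roch, each coordinate is a
rational linear combination of functions
\begin{equation}\label{coord}
E\longmapsto\chi(S,E\otimes\pi^*P)^\Lambda ,
\end{equation}
where $P$ is a $\Lambda$--equivariant line bundle on $Y$ and the superscript indicates the
invariant part of the cohomology. Fix such expressions, and use them to define $[B]\in N$ for all
$B\in\cC$. Then $[B]$ is additive in exact sequences and locally constant in flat families.

We write $\Hom$ and $\Ext^i$ for the $\Lambda$--invariant parts of these groups on $S$, and we put
$\chi(E,B)=\sum_i(-1)^i\dim\Ext^i(E,B)$. For $E\in\cA$ set $E'=E\otimes K_S$. The symplectic form
trivializes $K_S$ on $T^*Y$. It is invariant under $\Gamma$ and has weight one under $\mu_m$.
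Hence $E'$ is $E$ with its grading shifted by one step. Serre duality gives
\begin{equation}\label{serre}
\Ext^2(E,B)\simeq\Hom(B,E')^*\qquad(E\in\cA,\ B\in\cC).
\end{equation}
If $t=[E]$, we write $t'=[E']$.

Let $\cB$ be a flat family of objects of $\cC$ over a smooth connected projective variety $Z$. For
$E\in\cA$, the invariant part of the relative ${\rm RHom}$ from $E$ to $\cB$ is a perfect complex
$R(E)$ on $Z$. Its derived fiber at $z$ computes $\Ext^\bullet(E,\cB_z)$.

\begin{lemma}\label{top}
The Chern character of $R(E)$ in $H^*(Z,\QQ)$ depends only on $[E]$.
\end{lemma}

\begin{proof}
The spectral sheaf has the usual resolution
$$0\longrightarrow\pi^*\pi_*E\otimes J\longrightarrow\pi^*\pi_*E\longrightarrow E
\longrightarrow0,$$
where $J$ is an equivariant line bundle independent of $E$. So the class of $R(E)$ in $K(Z)$ is
given by an expression in the equivariant bundle $\pi_*E$ alone. This expression makes sense for
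every equivariant bundle on $Y$, and its Chern character is constant in connected families.
Finally, parabolic bundles with given rank, degree and multiplicities form a connected stack.
\end{proof}

Take $Z$ to be a point and use $\chi(E,F)=\chi(F,E')$. We see that for $E,F\in\cA$ the number
$\chi(E,F)$ is a bilinear function of the types, which we also denote by $\chi$.

\subsection{Admissible objects}

\begin{lemma}\label{psi}
There is a linear form $\psi:N\to\QQ$ such that $\psi([T])=0$ and $\psi([T'])>0$ for every factor
$T$ of every object of $\cM(\gamma)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is separated at $x_j$. Let $A_k$ be the set of weights at $x_j$ of its
$k$-th piece. Let $\psi([E])$ be the sum over $k$ of the number of weights of $E_k$ at $x_j$ that
lie outside $A_k$, counted with multiplicity. This is nonnegative on $\cA$ and zero on $\gamma$,
so it is zero on $T$. The sets $A_k$ and $A_{k+1}$ are disjoint for all $k$, so
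$\psi([T'])=\rk T>0$.

Suppose that $\gamma$ is generic. Then every object of $\cM(\gamma)$ is simple. If $\gamma'$ were
equal to $\gamma$, all the $E_k$ would have the same rank and parabolic degree. Then $E_0$ would
be a proper nonzero summand of parabolic degree zero, contrary to genericity. So $\gamma$ and
$\gamma'$ are distinct. As they have the same rank, they are linearly independent, and $\psi$
exists.
\end{proof}

Fix such a $\psi$. A simple object $T\in\cA$ is \emph{admissible} if $\psi([T])=0<\psi([T'])$. An
object of $\cA$ is admissible if all its factors are. By a \emph{simple type} we mean the type of
an admissible simple object. If $E$ and $F$ are admissible, then $F$ and $E'$ have no common
factor. Hence by \eqref{serre},
\begin{equation}\label{ext2}
\Ext^2(E,F)=0 .
\end{equation}
In particular $\cM(\gamma)$ is smooth. It also follows that simple types satisfy
\begin{equation}\label{signs}
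\chi(t,t)\leq1,\qquad\text{and}\qquad\chi(s,t)\leq0\ \text{ if }s\neq t .
\end{equation}

\section{Projective families of sheaves}\label{se-fam}

\subsection{The moduli space}

Let $t$ be the type of a nonzero object $E$ of $\cA$. For $\nu\gg0$ put $V=H^0(S,E(\nu))$. This
$\Lambda$--module depends only on $t$. In Simpson's construction (\cite{Si2},
\cite[Chapter 4]{HL}), the semistable sheaves with the Hilbert polynomial of $E$ are parametrized
by an open subset of the Quot scheme of $V\otimes\cO_S(-\nu)$. This subset has a projective good
quotient by ${\rm GL}(V)$. Take its $\Lambda$--fixed locus, and let $Q$ be the open and closed
part on which the type is $t$. The reductive group $H={\rm GL}(V)^\Lambda$ acts on $Q$.

By Luna's finiteness theorem for fixed loci \cite{Lu2}, the good quotient
$\overline M(t)=Q\git H$ is finite over Simpson's moduli space. So it is projective. The closed
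orbits correspond to the semisimple objects, and the stabilizers are the automorphism groups. The
objects of $\cA$ form an open subset $M(t)\subset\overline M(t)$, which need not be dense. Let
$M^s(t)\subset M(t)$ be the open set of simple objects. If $t$ is a simple type, then by
\eqref{ext2} the space $M^s(t)$ is smooth of pure dimension $1-\chi(t,t)$.

\subsection{The family attached to a linear form}

To obtain an actual family over a projective base we add a framing, as is done for quivers in
\cite{ER}.

\begin{proposition}\label{family}
Let $t$ be a simple type, let $A$ be an irreducible component of $M^s(t)$, and let
$\lambda:N\to\QQ$ be a linear form with $\lambda(t)=0$. Then there are a smooth connected
projective variety $Z$ and a flat family $\cB$ of objects of $\cC$ of type $t$ over $Z$, such that
\begin{enumerate}
\item the classifying morphism $f:Z\to\overline M(t)$ is generically finite onto the closure of
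$A$, and
\item $\lambda([T])\leq0$ for every $z\in Z$ and every subobject $T\subset\cB_z$ in $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling, $\lambda$ is an integral combination of the functions \eqref{coord}. The same
combination of determinants of invariant cohomology is an $H$--linearized line bundle $L_\lambda$
on $Q$. Put $h(B)=\dim H^0(S,B(\nu))$, and fix an integer $a>\dim V$.

Let $H$ act on $W={\rm End}(V)^\Lambda$ by left multiplication. A point of $Q\times W$ gives an
object $B$ together with an equivariant linear map $w:V\to H^0(S,B(\nu))$. We say that a subobject
$T$ \emph{contains} $w$ if $w(V)\subset H^0(S,T(\nu))$. The scalars act trivially on $Q$ and with
weight one on $W$, so $(Q\times W)\git H=\overline M(t)$.

We take the GIT quotient of $Q\times W$ relative to $\overline M(t)$, using the relative
Hilbert--Mumford criterion \cite{GHH}. According to it, semistability is tested on the
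one-parameter subgroups that have a limit in $Q\times W$. At $(B,w)$ these give exactly the finite
decreasing filtrations $(B^k)_{k\in\ZZ}$ of $B$ in $\cC$ such that $B^0$ contains $w$ (cf.
\cite[Section 4.4]{HL}). The weight of $L_\lambda^a\otimes(\det V)^{-1}$ at the limit is
$$\sum_{k\geq1}\big(a\lambda([B^k])-h(B^k)\big)
+\sum_{k\leq0}\big(a\lambda([B^k])+h(B/B^k)\big).$$
Linearize by this bundle or its dual, so that the semistable points are those for which all these
weights are $\leq0$. Each summand occurs by itself for a filtration with a single intermediate
step. Since $\lambda$ takes integer values and $a>\dim V$, the pair $(B,w)$ is semistable if and
only if
\begin{itemize}
\item $\lambda([T])\leq0$ for every subobject $T\subset B$, and
\item $\lambda([T])<0$ for every subobject $T\neq B$ that contains $w$.
\end{itemize}

Let $u$ be an automorphism of a semistable pair. The kernel $T$ of $u-1$ contains $w$, and
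$\lambda([T])=-\lambda([{\rm im}(u-1)])\geq0$. Therefore $T=B$ and $u=1$. So $H$ acts on the
semistable locus with trivial stabilizers. By \cite{Lu1} this locus is a principal $H$--bundle
over its quotient $Z_0$, and hence the universal sheaf descends to $Z_0\times S$. The scheme $Z_0$
is projective, because it is projective over $\overline M(t)$.

If $B$ is simple and $w\neq0$, then $(B,w)$ is semistable. So the image of $Z_0$ in
$\overline M(t)$ contains $A$. Choose a closed subvariety of $Z_0$ which is generically finite
onto the closure of $A$, and let $Z$ be a resolution of its singularities.
\end{proof}

\section{Chern numbers and simple objects}\label{se-chern}

\begin{proposition}\label{key}
Let $t$ be a simple type, and let $A$ be an irreducible component of $M^s(t)$. Let $F$ and $F_0$
be admissible objects, with $F_0$ possibly zero, such that
$$[F]=l\,t+[F_0]\qquad\text{and}\qquad\chi([F_0],t)=0 .$$
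Here $l$ is a positive integer, which is assumed to be $1$ if $\chi(t,t)<0$. Then at least one of
the following holds:
\begin{enumerate}
\item some factor of $F\oplus F_0$ is a point of $A$;
\item $t$ is a nonnegative rational combination of the types of those factors of $F\oplus F_0$
whose rank is less than $\rk t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that both fail. Let $\Sigma$ be the finite set of types of the factors of rank less than
$\rk t$. No nontrivial nonnegative combination of the elements of $\Sigma$ lies in $\QQ t$.
Indeed, it would have positive rank, so it would be a positive multiple of $t$, and (2) would
hold. By Gordan's theorem, applied in $N/\QQ t$, there is a linear form $\lambda$ with
$\lambda(t)=0$ which is positive on $\Sigma$. Subtracting a large multiple of $\psi$ does not
change these values. We may thus assume that
\begin{equation}\label{lam}
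\lambda(t)=0,\qquad\lambda(s)>0>\lambda(s')\quad\text{for all }s\in\Sigma .
\end{equation}
Take $Z$, $\cB$ and $f$ from Proposition \ref{family}, and put $d=\dim Z=1-\chi(t,t)$.

We claim that for every factor $T$ of $F\oplus F_0$ and every $z\in Z$,
\begin{equation}\label{van}
\Hom(T,\cB_z)=0=\Hom(\cB_z,T').
\end{equation}
As $T$ and $T'$ are simple, a nonzero map $T\to\cB_z$ is injective and a nonzero map $\cB_z\to T'$
is surjective. There are three cases.
\begin{itemize}
\item If $\rk T>\rk t$, the Hilbert polynomials exclude both maps.
\item If $\rk T<\rk t$, then by \eqref{lam} the image of the first map, or the kernel of the
second, is a subobject of $\cB_z$ on which $\lambda$ is positive. There is no such subobject.
\item If $\rk T=\rk t$, either map is an isomorphism. In the first case $T$ is a point of $M^s(t)$
lying in the closure of $A$, so (1) holds. In the second case $\psi([T'])=\psi(t)=0$, although $T$
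is admissible.
\end{itemize}
This proves the claim.

By \eqref{van} and \eqref{serre}, the groups $\Ext^i(F,\cB_z)$ and $\Ext^i(F_0,\cB_z)$ vanish for
$i\neq1$ and all $z$. So $R(F)$ and $R(F_0)$ are vector bundles placed in degree one. The rank of
the second is $-\chi([F_0],t)=0$, whence $R(F_0)=0$. The rank of the first is $l(d-1)$. This is
absurd if $d=0$. If $d\geq1$, the assumption on $l$ makes this rank equal to $d-1$, and therefore
$c_d(-R(F))=0$. For any $E\in A$, the objects $F$ and $E^{\oplus l}\oplus F_0$ have the same type.
Lemma \ref{top} now gives
\begin{equation}\label{zero}
c_d\big(-R(E^{\oplus l})\big)=0\quad\text{in }H^{2d}(Z,\QQ).
\end{equation}

Choose $E$ general in $A$, so that $f^{-1}(E)$ is finite and nonempty. The reasoning of the third
case shows that $\Hom(\cB_z,E')=0$ for all $z$, and that $\Hom(E,\cB_z)\neq0$ exactly when
$z\in f^{-1}(E)$. Hence $R(E^{\oplus l})$ is represented by a map $U^0\to U^1$ of vector bundles,
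with $\rk U^1-\rk U^0=d-1$, which fails to be injective on the fibers exactly over $f^{-1}(E)$.
This locus has the expected codimension $d$. By the Thom--Porteous formula
\cite[Theorem 14.4]{Fu}, the class $c_d(U^1-U^0)$ is that of a nonzero effective zero-cycle. This
contradicts \eqref{zero}.
\end{proof}

\begin{corollary}\label{irr}
For every simple type $t$, the space $M^s(t)$ is irreducible.
\end{corollary}

\begin{proof}
Fix a component $A$. Apply Proposition \ref{key} with $F$ any point of $M^s(t)$, $F_0=0$ and
$l=1$. The second alternative is impossible, so $F\in A$.
\end{proof}

\begin{corollary}\label{ray}
Let $s$ and $t$ be proportional simple types with $\chi(t,t)\geq0$. Then $s=t$.
\end{corollary}

\begin{proof}
If $\chi(t,t)>0$, then $\chi(s,s)>0$ as well. Both numbers are then $1$ by \eqref{signs}, so
$s=t$. Suppose that $\chi(t,t)=0$ and $s\neq t$. By symmetry we may assume that $\rk t<\rk s$.
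Write $ks=lt$ with positive integers $k$ and $l$. Take $F=T^{\oplus k}$ with $T$ simple of type
$s$, and take $F_0=0$. Both alternatives of Proposition \ref{key} fail, which is a contradiction.
\end{proof}

\section{Decomposition of a type}\label{se-dec}

\begin{definition}
A \emph{Schur sequence} is a sequence $(t_1,\dots,t_r)$ of distinct simple types such that
$\chi(t_j,t_i)=0$ whenever $j>i$. A \emph{reduced decomposition} of $\gamma$ is an expression
$\gamma=\sum_im_it_i$ in which $(t_i)$ is a Schur sequence, the $m_i$ are positive integers, and
$m_i=1$ whenever $\chi(t_i,t_i)<0$.
\end{definition}

A subsequence of a Schur sequence is again a Schur sequence. No two members of a Schur sequence
are proportional. Indeed, two proportional members would satisfy $\chi(t_i,t_i)=0$, and Corollary
\ref{ray} would make them equal.

\subsection{Existence}

The next lemma is a case of the method of local quivers \cite{LP}.

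\begin{lemma}\label{smooth}
Let $T_1,\dots,T_k$, with $k\geq2$, be pairwise non-isomorphic admissible simple objects. Assume
that $\chi(T_i,T_{i+1})<0$ for all $i\in\ZZ/k$. Then $E=\bigoplus_iT_i$ is a limit of simple
objects of $\cA$.
\end{lemma}

\begin{proof}
Let $Q$ be the parameter scheme for the type $[E]$. The orbit of $E$ is closed, and its stabilizer
is $(\CC^*)^k$. By \eqref{ext2}, the scheme $Q$ is smooth along this orbit, with normal space
$$\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(T_i,T_j).$$
The summands $\Ext^1(T_i,T_{i+1})$ are nonzero. The characters by which $(\CC^*)^k/\CC^*$ acts on
them generate its character group and have sum zero. So a general vector of $\Ext^1(E,E)$ has a
closed orbit and has stabilizer $\CC^*$. By Luna's slice theorem \cite{Lu1}, the same holds for a
general point of $Q$ near $E$. Such a point is a semisimple object with automorphism group
$\CC^*$, so it is simple. Belonging to $\cA$ is an open condition.
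\end{proof}

\begin{corollary}\label{mult}
If $t$ is a simple type with $\chi(t,t)<0$, then $kt$ is a simple type for every $k\geq1$.
\end{corollary}

\begin{proof}
The space $M^s(t)$ has positive dimension. For $k\geq2$, apply Lemma \ref{smooth} to $k$ distinct
points of it. The resulting simple objects are admissible because $\psi(kt)=0<\psi(kt')$.
\end{proof}

\begin{proposition}\label{exist}
Every connected component of $\cM(\gamma)$ contains a direct sum of simple objects whose types,
with their multiplicities, form a reduced decomposition of $\gamma$.
\end{proposition}

\begin{proof}
Every object degenerates to the direct sum of its factors, so the component contains semisimple
objects. Choose one, say $E$, with the least number of simple summands.

Suppose that a type $t$ with $\chi(t,t)<0$ occurs twice in $E$. After moving one of the two
summands in $M^s(t)$, we may assume that they are not isomorphic. By Lemma \ref{smooth} their sum
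deforms to a simple object, contrary to the choice of $E$.

Now take the distinct types that occur in $E$ as vertices, and draw an arrow $s\to t$ when
$s\neq t$ and $\chi(s,t)<0$. An oriented cycle would again contradict the choice of $E$, by Lemma
\ref{smooth}. So the types can be numbered in such a way that every arrow increases the index. By
\eqref{signs} they then form a Schur sequence.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{common}
Let $(t_1,\dots,t_r)$ and $(s_1,\dots,s_u)$ be nonempty Schur sequences such that
\begin{equation}\label{rel}
\sum_{i=1}^rm_it_i=\sum_{b=1}^uk_bs_b
\end{equation}
with positive rational coefficients. Then some $t_i$ is proportional to some $s_b$.
\end{lemma}

\begin{proof}
Take a counterexample with $r+u$ minimal, and scale it so that the coefficients are integers. Let
$F$ be a direct sum of $k_b$ simple objects of type $s_b$, for all $b$. Let $F_0$ be a direct sum
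of $m_i$ simple objects of type $t_i$, for all $i>1$. Then $[F]=m_1t_1+[F_0]$ and
$\chi([F_0],t_1)=0$.

If $\chi(t_1,t_1)\geq0$, apply Proposition \ref{key} with $t=t_1$ and $l=m_1$. Otherwise apply it
with $t=m_1t_1$ and $l=1$, which is permitted by Corollary \ref{mult}. Either alternative of the
proposition yields an equality
$$t_1=\sum_{i>1}c_it_i+\sum_be_bs_b$$
with rational $c_i,e_b\geq0$. Together with \eqref{rel}, this gives
$$(m_1-\epsilon)t_1+\sum_{i>1}(m_i+\epsilon c_i)t_i=\sum_b(k_b-\epsilon e_b)s_b$$
for every $\epsilon$. Take the largest $\epsilon>0$ for which all the coefficients are
nonnegative. At least one of them is then zero. Deleting the zero terms leaves a shorter relation,
in which still no $t_i$ is proportional to any $s_b$. By minimality, one side of it is empty.
Since ranks are positive, both sides are empty. But $m_i+\epsilon c_i>0$ for $i>1$, so $r=1$.

Exchanging the roles of the two sequences gives $u=1$. Then \eqref{rel} says that $t_1$ and $s_1$
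are proportional, a contradiction.
\end{proof}

\begin{proposition}\label{unique}
Any two reduced decompositions of $\gamma$ agree up to the order of their terms.
\end{proposition}

\begin{proof}
Let the decompositions be $\sum m_it_i$ and $\sum k_bs_b$. A ray in $N$ contains at most one term
of each. On every ray that contains a term of both, subtract the smaller of the two terms from
both sides. By Lemma \ref{common}, nothing is left. Hence, after renumbering, $m_it_i=k_is_i$ for
all $i$. If $\chi(t_i,t_i)<0$, then $m_i=k_i=1$, so $t_i=s_i$. If $\chi(t_i,t_i)\geq0$, then
$t_i=s_i$ by Corollary \ref{ray}, so $m_i=k_i$.
\end{proof}

\section{Irreducibility and connectedness}

\subsection{Moduli of graded parabolic Higgs bundles}

We return to real weights.

\begin{theorem}\label{higgs}
Let $X$ have any genus, let $m\geq2$, and let $\gamma$ be a type with real weights which is
separated or generic. If $\cM(\gamma)$ is nonempty, then it is a smooth irreducible stack, and
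$M(\gamma)$ is a normal irreducible variety.
\end{theorem}

\begin{proof}
By Lemma \ref{rat} we may take the weights to be rational. Smoothness follows from Lemma \ref{psi}
and \eqref{ext2}.

By Propositions \ref{exist} and \ref{unique}, the type $\gamma$ has a reduced decomposition
$\sum m_it_i$ such that every connected component of $\cM(\gamma)$ meets the image of the direct
sum morphism
$$\prod_i\cM^s(t_i)^{m_i}\longrightarrow\cM(\gamma).$$
Here $\cM^s(t_i)$ is the stack of simple objects of type $t_i$. It is a $\CC^*$--gerbe over
$M^s(t_i)$, so it is connected by Corollary \ref{irr}. Hence $\cM(\gamma)$ is connected. Being
smooth, it is irreducible. The space $M(\gamma)$ is then a good quotient of a smooth irreducible
variety, and so it is normal and irreducible.
\end{proof}

A \emph{parabolic system of Hodge bundles} is defined in the same way as a graded parabolic Higgs
bundle, with $\ZZ$ in place of $\ZZ/m$. The polystable ones are the Higgs bundles that come from
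complex variations of Hodge structure \cite{Si1}.

\begin{corollary}\label{hodge}
In every genus, the moduli space of semistable parabolic systems of Hodge bundles of a given
separated or generic type is empty or irreducible.
\end{corollary}

\begin{proof}
Suppose that the nonzero pieces have indices in $\{1,\dots,\ell\}$. Take $m=\ell+1$. Then the
systems of Hodge bundles of this type are exactly the $\ZZ/m$--graded objects of the corresponding
type, for which $E_0=0$. Now apply Theorem \ref{higgs}.
\end{proof}

\subsection{Representations in ${\rm U}(p,q)$}

\begin{theorem}\label{main}
Let $X$ have any genus, and let $C_1,\dots,C_n$ be elliptic conjugacy classes in ${\rm U}(p,q)$.
Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] for some $j$, every eigenspace of an element of $C_j$ is definite;
\item[(b)] there is no $r$ with $0<r<p+q$ for which one can select $r$ eigenvalues from each
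$C_j$, counted with multiplicity, so that the product of all the selected eigenvalues is $1$.
\end{enumerate}
Then two elements of $\cR(C)$ lie in the same connected component if and only if they have the
same Toledo invariant.
\end{theorem}

\begin{proof}
The Toledo invariant is locally constant, so we must show that each nonempty level set $\cR_\tau$
is connected. In Theorem \ref{nah} the ranks and weights are fixed, and
$\pdeg E_0=\tau=-\pdeg E_1$. So $\tau$ determines the type $\gamma$, and $\cR_\tau\git G$ is
homeomorphic to $M(\gamma)$. In the notation of \eqref{class}, condition (a) says that for some
$j$ no $a_{jl}$ equals any $b_{jl'}$. In other words, $\gamma$ is separated. Condition (b) says
that $\gamma$ is generic. By Theorem \ref{higgs}, the space $\cR_\tau\git G$ is connected.

A fiber of the quotient map $\cR_\tau\to\cR_\tau\git G$ is a union of orbits of the connected
group $G$, all of whose closures contain the same closed orbit. So the fibers are connected, and
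therefore $\cR_\tau$ is connected.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, suppose that $\cR_\tau$ contains an irreducible
representation. Then the irreducible representations form a connected dense subset of
$\cR_\tau\git G$.
\end{corollary}

\begin{proof}
Let $E\in\cM(\gamma)$ be simple. Its underlying ungraded Higgs bundle is polystable, with
endomorphism algebra $\Hom(E,E)\oplus\Hom(E,E')$. The second summand is zero because $E$ is
admissible, so that Higgs bundle is stable. Conversely, $E$ is simple if its underlying Higgs
bundle is stable. The irreducible representations thus correspond to the points of $M^s(\gamma)$,
which is a nonempty Zariski open subset of an irreducible variety.
\end{proof}

\begin{remark}
The hypotheses (a) and (b) enter only through Lemma \ref{psi}. Our proof does not cover the
remaining case, in which every $C_j$ has an indefinite eigenspace and the eigenvalues are also not
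generic. In that case a simple object $T$ and its shift $T'$ can both occur as factors, so that
\eqref{ext2} can fail. We make no claim about connectedness there.
\end{remark}

\end{document}
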